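\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\Up}{\mathbf U^+}
\newcommand{\UA}{{}_{\mathcal A}\mathbf U^+}
\newcommand{\HH}{\mathbf H}
\newcommand{\B}{\mathbf B}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}

\begin{document}

\title{A short proof of the PBW description\\ of the affine canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Chari and Pressley constructed a PBW basis for a simply-laced quantum
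affine algebra whose imaginary part consists of Schur functions. They proved that
it is an integral basis and that it agrees with the canonical basis at
$q=\infty$. We give a short proof of this theorem. The inner product on the
imaginary subalgebra is read off from the Heisenberg relations, and each Schur
function is built, one row at a time, by a braid operator and a Kashiwara
operator. The proof needs no straightening of divided powers, no coproduct
formulas for root vectors, no positivity theorem and no level zero extremal
weight modules.
\end{abstract}

\maketitle

\section{Introduction.}

In finite type, Lusztig \cite{L1} obtained the canonical basis from a PBW basis.
The PBW monomials span a lattice over $\Z[q^{-1}]$, and each of them is congruent
modulo $q^{-1}$ to a unique bar-invariant element of that lattice. Beck, Chari
and Pressley \cite{BCP} extended this description to the untwisted simply-laced
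affine algebras. An element of their basis is a product of Schur functions in the
imaginary root vectors, placed between two monomials in the real root vectors.
Their theorem says that these elements form a basis of the integral form, and that
they are congruent modulo $q^{-1}$ to the elements of the canonical basis. It is
stated in full as Theorem~\ref{main} below.

The proof in \cite{BCP} has three substantial parts. Integrality comes from
straightening products of divided powers, starting from an identity of Chari and
Pressley \cite{CP}. Almost orthonormality comes from an inductive computation
with coproduct formulas. This gives the congruence up to sign, and the sign is
fixed by Lusztig's geometric positivity theorem. Beck and Nakajima \cite{BN}
extended the result to all affine types. They replaced the straightening and the
positivity by the theory of level zero extremal weight modules, and they proved
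that the transition matrix is unitriangular. For approaches through Hall algebras
and KLR algebras see \cite{XXZ} and \cite{Mc}, and for recent work based on
\cite{BN} see \cite{SZ}.

In this paper we prove the theorem of \cite{BCP} from two older ingredients:
the general properties of canonical bases and braid operators, and Beck's loop
relations and PBW basis over $\Q(q)$. The main point is the following. Suppose that the Schur
function $S_\mu$ is a crystal basis element. Then so is
\[
Y=T_i\bigl(E_{\delta+\alpha_i}^{(m)}\,S_\mu\bigr)\,E_{\alpha_i}^{(m)},
\]
by general theory. Let $\lambda$ be obtained from $\mu$ by adding a new first row
of length $m$ to the $i$-th partition. We show that $S_\lambda$ occurs in $Y$ with
coefficient exactly $1$. As $Y$ and $S_\lambda$ both have norm $1$ at $q=\infty$,
they agree there, and no sign remains to be determined. The integral basis
property then follows from bar invariance. Two short calculations with root
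vectors suffice. One identifies the inner product with that of a Fock space
(Section~\ref{s:form}). The other involves only the square of a Chevalley
generator, and the Leibniz rule extends it to all powers (Section~\ref{s:proj}).

Several ideas are borrowed. The removal of the real root vectors in
Section~\ref{s:real} is the method of Saito \cite{Sa} and Lusztig
\cite[\S40.2]{L2}, \cite[\S8]{L3}. It is also used in \cite{BCP}, and its
version for the dual canonical basis is due to Kimura \cite{Ki2}. The pairing of
imaginary root vectors is known \cite{Da}; see \cite{BFJ} for a related Fock space
form. Proposition~\ref{proj} also follows from the identity of
\cite[Lemma 5.1]{CP}, a $q$-analogue of a formula of Garland \cite{Ga}, but we
prove it independently. Lemma~\ref{reflect} is a rank one substitute for the
extremal vectors of \cite{BN}. Finally, the operation of adding a largest part is
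familiar from affine MV polytopes \cite{BDKT}. Muthiah and Tingley \cite{MT1,MT2}
established it for PBW bases using the theorems of \cite{BCP,BN}. Here the
implication is reversed.

\section{The algebra $\Up$ and its root vectors.}

This section fixes the notation and states the results that we quote.

Let $\mathfrak g$ be a simple Lie algebra of type $A$, $D$ or $E$, with vertex set
$I=\{1,\dots,n\}$ and positive roots $R^+$. Let $(a_{jl})$ be the extended Cartan
matrix, indexed by $\hat I=I\cup\{0\}$. We write $\alpha_j$ for the simple roots,
$\delta$ for the minimal imaginary root, and put $\alpha_j\cdot\alpha_l=a_{jl}$.
Set $\cA=\Z[q,q^{-1}]$ and $\bA=\Q(q)\cap\Q[[q^{-1}]]$.

Let $\U=\Up\otimes\U^0\otimes\U^-$ be the quantum affine algebra over $\Q(q)$,
with generators $E_j,F_j,K_j^{\pm1}$ $(j\in\hat I)$ and the conventions of
\cite{L2}. The elements $K_\nu=\prod K_j^{\nu_j}$, for $\nu=\sum\nu_j\alpha_j$,
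form a basis of $\U^0$, and $C=K_\delta$ is central. The weight of a homogeneous
element $u\in\Up$ is denoted by $|u|$, and $u^{(a)}=u^a/[a]!$. The $E_j^{(a)}$
generate an $\cA$-algebra $\UA$, whose elements we call \emph{integral}. The bar
involution of $\Up$ fixes the $E_j$ and inverts $q$. The braid operators
$T_j=T''_{j,1}$ are given by $T_j(K_\nu)=K_{s_j\nu}$, $T_j(E_j)=-F_jK_j$,
$T_j(F_j)=-K_j^{-1}E_j$ and, for $l\ne j$,
\[
T_j(E_l)=\sum_{r+s=-a_{jl}}(-q)^{-r}E_j^{(s)}E_lE_j^{(r)},\qquad
T_j(F_l)=\sum_{r+s=-a_{jl}}(-q)^{r}F_j^{(r)}F_lF_j^{(s)}.
\]
They commute with the anti-automorphism $\Omega$ that exchanges $E_j$ with $F_j$
and inverts $K_j$ and $q$.

Define linear maps $r_j$ and ${}_jr$ on $\Up$ by $r_j(E_l)={}_jr(E_l)=\delta_{jl}$
and the Leibniz rules
\[
r_j(uu')=q^{|u'|\cdot\alpha_j}r_j(u)u'+u\,r_j(u'),\qquad
{}_jr(uu')={}_jr(u)u'+q^{|u|\cdot\alpha_j}u\,{}_jr(u').
\]
There is a nondegenerate symmetric bilinear form on $\Up$ with $(1,1)=1$, for which
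distinct weight spaces are orthogonal, and we have \cite[1.2.13, 3.1.6]{L2}
\begin{gather}
(uE_j,u')=\frac{(u,r_j(u'))}{1-q^{-2}},\qquad
(E_ju,u')=\frac{(u,{}_jr(u'))}{1-q^{-2}},\label{adj}\\
[u,F_j]=\frac{r_j(u)K_j-K_j^{-1}\,{}_jr(u)}{q-q^{-1}}.\label{comm}
\end{gather}

Let $\B$ be the canonical, or global crystal, basis \cite{Ka,L2,GL}. It is an
$\cA$-basis of $\UA$ consisting of homogeneous bar-invariant elements, and it
contains $1$. It is \emph{almost orthonormal}, that is,
$(b,b')\in\delta_{bb'}+q^{-1}\bA$. Let $\B^*$ be the dual basis, and set
\[
\cL=\Z[q^{-1}]\,\B,\qquad \cC=\B+q^{-1}\cL .
\]
Almost orthonormality gives $(\cL,\cL)\subset\bA$ and, for integral $u$,
\begin{equation}\label{norm}
u\in\cL\iff(u,u)\in\bA,\qquad u\in q^{-1}\cL\iff(u,u)\in q^{-1}\bA .
\end{equation}

Put $\Up[j]=\ker{}_jr$ and ${}^\sigma\Up[j]=\ker r_j$. By \eqref{adj}, these are the
orthogonal complements of $E_j\Up$ and $\Up E_j$. Put
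$\kappa_a=\prod_{s=1}^a(1-q^{-2s})^{-1}$. The following facts hold for every
symmetric Kac--Moody algebra.

\begin{prop}\label{rankone}
Let $j\in\hat I$.
\begin{enumerate}
\item[(i)] $\Up=\bigoplus_{a\ge0}E_j^{(a)}\Up[j]$. For $u,u',u_a\in\Up[j]$, we have
$(E_j^{(a)}u,E_j^{(a')}u')=\delta_{aa'}\kappa_a(u,u')$; the sum $\sum E_j^{(a)}u_a$
is integral if and only if every $u_a$ is; and $u\in\cC$ implies
$E_j^{(a)}u\in\cC$.
\item[(ii)] For $m\ge0$, the $\cA$-module $\sum_{a\ge m}E_j^{(a)}\,\UA$ is spanned by
a subset of $\B$. In particular, $\Up[j]$ is spanned by a subset of $\B^*$.
\item[(iii)] Parts {\rm(i)} and {\rm(ii)} hold with $E_j^{(a)}$ on the right and
${}^\sigma\Up[j]$ in place of $\Up[j]$.
\item[(iv)] $\Up[j]=\Up\cap T_j^{-1}(\Up)$, and $T_j$ maps $\Up[j]$ isometrically onto
${}^\sigma\Up[j]$. An element $u\in\Up[j]$ lies in $\UA$ (resp.\ $\cC$, $\B^*$) if and
only if $T_j(u)$ does.
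\end{enumerate}
\end{prop}

In (i), the decomposition is \cite[38.1.2]{L2}. The next two assertions follow from
${}_jr(E_j^{(a)}u)=q^{a-1}E_j^{(a-1)}u$ and ${}_jr(\UA)\subset\UA$. The last one
says that the Kashiwara operators preserve the crystal \cite{Ka}. Part (ii) is
\cite[Theorem 7]{Ka} or \cite[14.3.2]{L2}. Part (iii) follows by applying the
anti-automorphism that fixes all the $E_l$, which preserves $\B$ and the form. For
(iv), see \cite[38.1.6, 38.2.1]{L2}, \cite[Proposition 3.4.7]{Sa} and
\cite[Theorem 1.2]{L3}; the form involving $\B^*$ is \cite[Theorem 4.23]{Ki1}.

We turn to the root vectors, which are those of \cite{B2} and \cite{BCP}. For
$i\in I$, let $t_{\omega_i}$ be the translation in the extended affine Weyl group
with $t_{\omega_i}(\alpha_l)=\alpha_l-\delta_{il}\delta$ for $l\in I$, and let
$T_{\omega_i}$ be its braid operator. Concatenate reduced expressions for the
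factors of $t_{2\rho}=(t_{\omega_1}\cdots t_{\omega_n})^2$ and cancel the diagram
automorphisms. This gives a reduced word $(i_1,\dots,i_N)$, which we extend
periodically to $(i_k)_{k\in\Z}$. Every finite segment of this sequence is reduced.
Set $\Theta_0=\Theta_1=1$ and
\[
\Theta_k=T_{i_{k+1}}\cdots T_{i_0}\ \ (k<0),\qquad
\Theta_k=T_{i_{k-1}}^{-1}\cdots T_{i_1}^{-1}\ \ (k>1),\qquad
E_{\beta_k}=\Theta_k^{-1}(E_{i_k}).
\]
The weights $\beta_k$ with $k\le0$ are the roots $l\delta+\alpha$ $(l\ge0,\
\alpha\in R^+)$, and those with $k\ge1$ are the roots $l\delta-\alpha$ $(l\ge1,\
\alpha\in R^+)$. For finitely supported families $\ba=(a_k)_{k\le0}$ and
$\bc=(c_k)_{k\ge1}$ in $\N$, put
\[
E_\ba=E_{\beta_0}^{(a_0)}E_{\beta_{-1}}^{(a_{-1})}\cdots,\qquad
E_\bc=\cdots E_{\beta_2}^{(c_2)}E_{\beta_1}^{(c_1)}.
\]
Every reduced expression for $t_{\omega_i}$ ends in $s_i$. The $T_{\omega_l}$
commute, and $T_{\omega_l}$ fixes $E_i,F_i,K_i$ if $l\ne i$ \cite[\S3]{B1}. So the
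last letters of the factors $t_{\omega_i}$ give the root vectors
\[
x_{i,k}:=E_{k\delta+\alpha_i}=T_{\omega_i}^{-k}(E_i)\ \ (k\ge0),\qquad
y_{i,k}:=E_{k\delta-\alpha_i}=T_{\omega_i}^{k}T_i^{-1}(E_i)\ \ (k\ge1).
\]
For $k\ge1$, put $\psi_{i,k}=y_{i,k}E_i-q^{-2}E_iy_{i,k}$, and define $p_{i,k}$ by
\[
\Psi_i(z):=1+(q-q^{-1})\sum_{k\ge1}\psi_{i,k}z^k
=\exp\Bigl(\sum_{k\ge1}(q^k-q^{-k})\,p_{i,k}\frac{z^k}{k}\Bigr).
\]
Let $\HH$ be the $\Q(q)$-algebra generated by the $p_{i,k}$. The next proposition,
due to Beck, involves neither the integral form nor the canonical basis.

\begin{prop}\label{beck}
\begin{enumerate}
\item[(i)] $\HH$ is a commutative polynomial algebra in the $p_{i,k}$. The $E_\ba$
and the $E_\bc$ are bases of subalgebras $\Up(>)$ and $\Up(<)$. Multiplication gives
an isomorphism $\Up(>)\otimes\HH\otimes\Up(<)\cong\Up$.
\item[(ii)] $\Theta_k(\HH)\subset\Up$ for all $k$. Also
$\Theta_k(E_{\beta_l})\in\Up$, except when $k<l\le0$ or $1\le l<k$.
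\item[(iii)] For $i,j\in I$, we have
\begin{gather}
T_i(x_{i,1})=y_{i,1},\label{Tx}\\
y_{i,k}x_{i,l}-q^{-2}x_{i,l}y_{i,k}=\psi_{i,k+l},\label{yx}\\
[p_{i,k},x_{i,l}]=(q^k+q^{-k})\,x_{i,k+l},\label{px}\\
[p_{i,k},\Omega(p_{j,l})]=\delta_{kl}\,k\,g^{(k)}_{ij}\,(C^k-C^{-k}),\label{heis}
\end{gather}
where $(q^k-q^{-k})g^{(k)}_{ij}$ equals $q^k+q^{-k}$, $(-1)^{k-1}$ or $0$ according as
$a_{ij}$ equals $2$, $-1$ or $0$.
\end{enumerate}
\end{prop}

Parts (i) and (ii) are \cite[Lemma 2, Proposition 3, Lemma 5]{B2}, together with
\cite[40.1.2]{L2} for the real root vectors. For \eqref{Tx}, see the proof of
\cite[Lemma 3.4]{B1}. The other three relations are among Drinfeld's relations
\cite[Theorem 4.7]{B1}. In that notation
$p_{i,k}=o(i)^k\frac{k}{[k]}C^{k/2}h_{ik}$, where $o(i)=\pm1$ alternates along the
Dynkin diagram.

We identify $\HH$ with the $n$-th tensor power of the algebra of symmetric functions
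over $\Q(q)$, so that the $p_{i,k}$ are the power sums in the $i$-th factor. The
complete symmetric functions $P_{i,k}$ are given by
\[
P_i(z)=\sum_{k\ge0}P_{i,k}z^k=\exp\Bigl(\sum_{k\ge1}p_{i,k}\frac{z^k}{k}\Bigr),
\qquad\text{so that}\quad \Psi_i(z)=\frac{P_i(qz)}{P_i(q^{-1}z)}.
\]
They are the elements called $\tilde P_{k,i}$ in \cite{BCP}. For an $n$-tuple of
partitions $\lambda=(\lambda^{(i)})_{i\in I}$, set
\[
S_\lambda=\prod_{i\in I}\det\bigl(P_{i,\lambda^{(i)}_a-a+b}\bigr)_{a,b}.
\]
The $S_\lambda$ form a $\Z$-basis of the ring generated by the $P_{i,k}$. They are
orthonormal for the Hall form $\langle\ ,\ \rangle$, for which multiplication by
$p_{i,k}$ is adjoint to $k\,\partial/\partial p_{i,k}$ \cite[I.3--I.5]{Ma}.

\section{The integral form and the real root vectors.}\label{s:real}

The result of this section reduces everything to $\HH$. Put
$\kappa_\ba=\prod_k\kappa_{a_k}$ and $\kappa_\bc=\prod_k\kappa_{c_k}$.

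\begin{prop}\label{peel}
Let $h,h',h_{\ba,\bc}\in\HH$.
\begin{enumerate}
\item[(i)] $(E_\ba hE_\bc,E_{\ba'}h'E_{\bc'})
=\delta_{\ba\ba'}\delta_{\bc\bc'}\kappa_\ba\kappa_\bc\,(h,h')$.
\item[(ii)] $\sum E_\ba h_{\ba,\bc}E_\bc$ is integral if and only if every
$h_{\ba,\bc}$ is.
\item[(iii)] If $h\in\cC$, then $E_\ba hE_\bc\in\cC$.
\item[(iv)] $\HH$ is spanned by a subset of $\B^*$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k\le0$, let $V_k$ be the span of the $E_\ba hE_\bc$ with $a_l=0$ for all $l>k$.
For $k\ge1$, let $V_k$ be the span of the $hE_\bc$ with $c_l=0$ for all $l<k$. Then
$V_0=\Up$. In any given weight, $V_k=V_1$ for $k\ll0$ and $V_k=\HH$ for $k\gg0$.
Moreover,
\[
V_k=\bigoplus_aE_{\beta_k}^{(a)}V_{k-1}\quad(k\le0),\qquad
V_k=\bigoplus_aV_{k+1}E_{\beta_k}^{(a)}\quad(k\ge1).
\]

Let $k\le0$. By Proposition~\ref{beck}(ii), $\Theta_l(V_k)\subset\Up$ for
$k\le l\le0$. Thus $\Theta_k$ acts on $V_k$ as a composite of maps to which
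Proposition~\ref{rankone}(iv) applies. So it preserves the form, and it preserves
and reflects membership of $\UA$, $\cC$ and $\B^*$. It sends $E_{\beta_k}$ to
$E_{i_k}$. It sends $V_{k-1}$ into $\Up[i_k]$, because
$T_{i_k}\Theta_k=\Theta_{k-1}$. Hence the three assertions of
Proposition~\ref{rankone}(i) hold for the decomposition
$V_k=\bigoplus_aE_{\beta_k}^{(a)}V_{k-1}$. It also follows that
$\Theta_k(V_{k-1})=\Theta_k(V_k)\cap\Up[i_k]$. So if $V_k$ is spanned by a subset of
$\B^*$, then so is $V_{k-1}$, by Proposition~\ref{rankone}(ii).

For $k\ge1$ the same argument applies with left and right exchanged, using
$T_j^{-1}$ and Proposition~\ref{rankone}(iii). In each weight, finitely many of these
steps lead from $\Up$ to $\HH$.
\end{proof}

By (i), the orthogonal projection $\pi:\Up\to\HH$ exists, and it kills
$E_\ba hE_\bc$ unless $\ba=\bc=0$. By (ii), $\pi(\UA)=\HH\cap\UA$. By (iv), $\ker\pi$
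is spanned by a subset of $\B$. This gives:

\begin{cor}\label{B0}
The elements $\pi(b)$, for $b\in\B\setminus\ker\pi$, are distinct and form an
$\cA$-basis $\B_0$ of $\HH\cap\UA$.\qed
\end{cor}

Let $f$ be the linear form on the affine root lattice with $f(\delta)=0$ and
$f(\alpha_i)=1$ for $i\in I$. It is positive on the $\beta_k$ with $k\le0$ and
negative on the others. Define a right ideal and a left ideal by
\[
J_>=\sum_{f(\nu)>0}\Up_\nu\,\Up,\qquad J_<=\sum_{f(\nu)<0}\Up\,\Up_\nu .
\]

\begin{lem}\label{pi}
\begin{enumerate}
\item[(i)] $J_>$ (resp.\ $J_<$) is spanned by the $E_\ba hE_\bc$ with $\ba\ne0$
(resp.\ $\bc\ne0$). In particular, $\ker\pi=J_>+J_<$.
\item[(ii)] $\pi(uu')=\pi(u)\pi(u')$ if $|u|$ or $|u'|$ lies in $\N\delta$.
\item[(iii)] For $i\in I$, we have $\pi(E_\ba hE_\bc E_i^m)=0$ unless $\ba=0$ and $E_\bc$ is
a multiple of a product $y_{i,k_1}\cdots y_{i,k_m}$. In that case it equals
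$h\,\pi(E_\bc E_i^m)$.
\end{enumerate}
\end{lem}

\begin{proof}
The span of the $E_\ba hE_\bc$ with $\ba\ne0$ lies in $J_>$, and it contains
$\Up_\nu$ whenever $f(\nu)>0$. It is a right ideal because $\Up(>)$ is a graded
subalgebra. So it equals $J_>$, and the same argument applies to $J_<$.

In (ii) we may assume that both weights lie in $\N\delta$, since otherwise both sides
vanish. In such weights $\ba=0$ if and only if $\bc=0$. Hence
$uu'-\pi(u)\pi(u')=(u-\pi u)u'+\pi(u)(u'-\pi u')$ lies in $J_>+J_<$.

In (iii), the element lies in $J_>$ unless $\ba=0$, and its projection vanishes unless
$|E_\bc|\in\Z\delta-m\alpha_i$. A sum of elements of $R^+$ can equal $m\alpha_i$ only
if every term is $\alpha_i$. Now use (ii).
\end{proof}

\section{The inner product on the imaginary subalgebra.}\label{s:form}

Let $G$ be the algebra endomorphism of $\HH$ given by
$G(p_{i,k})=\sum_jg^{(k)}_{ij}p_{j,k}$. Since $g^{(k)}_{ij}\in\delta_{ij}+q^{-1}\bA$,
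it is invertible. We write $h^*=G^{-1}(h)$. Thus $h\mapsto h^*$ is an algebra
automorphism, and
\begin{equation}\label{star}
G(S_\lambda),\ S_\lambda^*\ \in\ S_\lambda+q^{-1}\textstyle\sum_\nu\bA S_\nu .
\end{equation}

\begin{prop}\label{form}
For $h,h'\in\HH$, we have $(h,h')=\langle G(h),h'\rangle$. Consequently, the
$S_\lambda$ are almost orthonormal, and
\begin{equation}\label{dual}
(u,h^*)=\langle\pi(u),h\rangle\qquad(u\in\Up,\ h\in\HH).
\end{equation}
\end{prop}

\begin{proof}
Let $\phi$ be the $\Q(q)$-algebra automorphism of $\U$ given by
\[
\phi(E_j)=-qF_j,\qquad\phi(F_j)=-q^{-1}E_j,\qquad\phi(K_j)=K_j^{-1}.
\]
Consider the $\U$-module $M=\U/\sum_j\U F_j\cong\Up\otimes\U^0$. By \eqref{comm},
\[
\phi(E_j)\cdot uK_\mu=(1-q^{-2})^{-1}\bigl(r_j(u)K_j-K_j^{-1}\,{}_jr(u)\bigr)K_\mu
\qquad\text{in }M .
\]
Let $u,u'\in\Up_\nu$, so that $\phi(u)\cdot u'\in\U^0$. If $u$ is a word in the
$E_j$, then $K_\nu$ arises only by taking the first term at every step. Comparing with
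\eqref{adj}, we see that
\begin{equation}\label{top}
(u,u')\ \text{is the coefficient of $K_\nu$ in}\ \phi(u)\cdot u' .
\end{equation}

The formulas for $T_j$ show that $\phi$ commutes with the braid operators, as does
$\Omega$. So $\phi=-q\Omega$ on $E_i$ and on $y_{i,k}$. This gives
$\phi(\psi_{i,k})=-\Omega(\psi_{i,k})$. Since $\Omega$ inverts $q$, we get
$\phi(\Psi_i(z))=\Omega(\Psi_i(z))$, and then $\phi(p_{i,k})=-\Omega(p_{i,k})$. This
element kills $1\in M$. By \eqref{heis}, it therefore acts on
$\HH[C^{\pm1}]\subset M$ as
\[
(C^k-C^{-k})\sum_jg^{(k)}_{ij}\,k\,\frac{\partial}{\partial p_{j,k}} .
\]
The sum here is the Hall adjoint of multiplication by $G(p_{i,k})$. Now let $h$ be a
monomial in the $p_{i,k}$ of weight $d\delta$, and let $h'$ have the same weight. Then
the coefficient of $C^d$ in $\phi(h)\cdot h'$ is $\langle G(h),h'\rangle$, and
\eqref{top} proves the first assertion. The others follow from \eqref{star} and the
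fact that $\pi$ is the orthogonal projection.
\end{proof}

\section{A projection formula.}\label{s:proj}

In this section we fix $i\in I$ and omit it from $E_i$, $x_{i,k}$, $y_{i,k}$,
$\psi_{i,k}$, $p_{i,k}$, $P_{i,k}$ and the generating series. For $m\ge1$, let $\cI_m$
be the ideal of $\HH$ generated by the $P_k$ with $k\ge m$. It is spanned by the
$S_\lambda$ with $\lambda^{(i)}_1\ge m$ \cite[I.2--I.3]{Ma}.

\begin{prop}\label{proj}
For $m\ge1$, we have
\[
{\rm(i)}\quad\pi(\Up E^m)\subset\cI_m,\qquad\qquad
{\rm(ii)}\quad\pi\bigl(y_1^{(m)}E^{(m)}\bigr)=P_m .
\]
\end{prop}

\begin{proof}
We first prove (i) for $m=1,2$. By Lemma~\ref{pi}(iii), it is enough to consider
$\pi(y_kE)$ and $\pi(y_ky_lE^2)$. By \eqref{yx}, $\pi(y_kx_s)=\psi_{k+s}$, which lies in
$\cI_1$. As $E=x_0$, this settles $m=1$.

For $m=2$, exponentiating \eqref{px} gives
$\Psi(z)E=\sum_{s\ge0}\gamma_sz^sx_s\Psi(z)$, where
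\[
\gamma(z)=\sum_{s\ge0}\gamma_sz^s
=\exp\Bigl(\sum_{k\ge1}(q^{2k}-q^{-2k})\frac{z^k}{k}\Bigr)=\frac{1-q^{-2}z}{1-q^2z}.
\]
Since $y_lE^2\equiv\psi_lE+q^{-2}E\psi_l$ modulo $J_<$, the element
$(q-q^{-1})\pi(y_ky_lE^2)$ is the coefficient of $z^l$ in
\begin{equation}\label{two}
\pi\bigl(y_k\Psi(z)E+q^{-2}y_kE\Psi(z)\bigr)
=\Bigl(\sum_{s\ge0}\gamma_sz^s\psi_{k+s}+q^{-2}\psi_k\Bigr)\Psi(z).
\end{equation}
Modulo $\cI_2$ we have $P(z)=1+P_1z$. With $w=-q^{-1}P_1z$, this gives
$\Psi(z)=(1-q^2w)/(1-w)$, and hence $z^s\psi_{k+s}=w^s\psi_k$. So \eqref{two} becomes
\[
\psi_k\,\bigl(\gamma(w)+q^{-2}\bigr)\,\frac{1-q^2w}{1-w}=(1+q^{-2})\,\psi_k ,
\]
which does not depend on $z$. As $l\ge1$, this settles $m=2$.

Now let $m$ be arbitrary. By \eqref{adj} and \eqref{dual}, assertion (i) is equivalent
to
\begin{equation}\label{kill}
r_i^{\,m}(S_\lambda^*)=0\quad\text{whenever}\quad\lambda^{(i)}_1<m .
\end{equation}
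Let $e_k$ be the elementary symmetric functions in the $i$-th factor; they are the
Schur functions of single columns. The two cases already proved show that
$r_i(S_\mu^*)=0$ if $\mu^{(i)}$ is empty, and that $r_i^2(e_k^*)=0$ for all $k\ge0$. If
$\lambda_1^{(i)}<m$, the dual Jacobi--Trudi formula \cite[I.(3.5)]{Ma} expresses
$S_\lambda^*$ as a linear combination of products
$S_\mu^*\,e_{k_1}^*\cdots e_{k_{m-1}}^*$ with $\mu^{(i)}$ empty. By the Leibniz rule,
$r_i^m$ kills each such product. This proves \eqref{kill}, and hence (i).

In weight $m\delta$, the ideal $\cI_m$ is spanned by $P_m$. So
$\pi(y_1^{(m)}E^{(m)})=cP_m$ for some scalar $c$. Put $\xi=p_1^*=e_1^*$. Since
$\langle P_m,p_1^m\rangle=1$, we have $c=(y_1^{(m)}E^{(m)},\xi^m)$ by \eqref{dual}.

The element $r_i(\xi)$ is orthogonal to $J_>$, because $J_>E\subset\ker\pi$. By
Proposition~\ref{peel}(i), it therefore lies in $\HH\Up(<)$. As it has weight
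$\delta-\alpha_i$, it is a multiple of $y_1$. From
$(y_1E,\xi)=\langle p_1,p_1\rangle=1$ and $(y_1,y_1)=\kappa_1$, we find that
$r_i(\xi)=(1-q^{-2})^2y_1$. Since $r_i^2(\xi)=0$ and $(\delta-\alpha_i)\cdot\alpha_i=-2$,
the Leibniz rule gives
\[
r_i^m(\xi^m)=\prod_{s=1}^m\frac{1-q^{-2s}}{1-q^{-2}}\cdot r_i(\xi)^m
=\kappa_m^{-1}(1-q^{-2})^m\,y_1^m .
\]
By \eqref{adj} and Proposition~\ref{peel}(i), we conclude that
$c=\kappa_m^{-1}(y_1^{(m)},y_1^{(m)})=1$.
\end{proof}

\begin{cor}\label{int}
Every $S_\lambda$ lies in $\cL$. Each $P_m$ lies in $\pm q^\Z\,\B_0$.
\end{cor}

\begin{proof}
The $P_m$ are integral by Proposition~\ref{proj}(ii), and hence so are the
$S_\lambda$. They lie in $\cL$ by Proposition~\ref{form} and \eqref{norm}.

Let $X$ be the component of weight $m\delta$ of $\sum_{a\ge m}\UA\,E^{(a)}$. By
Proposition~\ref{rankone}(iii), $\pi(X)$ is spanned over $\cA$ by a subset of $\B_0$. On
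the other hand, let $u$ be integral of weight $m\delta-a\alpha_i$ with $a\ge m$, and
expand it as in Proposition~\ref{peel}(ii). By Lemma~\ref{pi}(iii), a term can
contribute to $\pi(uE^{(a)})$ only if $a=m$ and the term lies in $\cA y_1^{(m)}$. Thus
$\pi(X)=\cA P_m$, and $P_m$ is a unit of $\cA$ times an element of $\B_0$.
\end{proof}

\section{The crystal basis and the canonical basis.}

We can now prove the theorem of Beck, Chari and Pressley. It comprises Theorems 2, 3
and 4 and Propositions 4.1 and 4.2 of \cite{BCP}.

\begin{thm}\label{main}
Let $B_{\ba,\lambda,\bc}=E_\ba S_\lambda E_\bc$.
\begin{enumerate}
\item[(i)] The $B_{\ba,\lambda,\bc}$ form an $\cA$-basis of $\UA$. The same holds with the
monomials in the $P_{i,k}$ in place of the $S_\lambda$.
\item[(ii)] The $B_{\ba,\lambda,\bc}$ are almost orthonormal and form a $\Z[q^{-1}]$-basis
of $\cL$. There is a bijection $(\ba,\lambda,\bc)\mapsto b_{\ba,\lambda,\bc}$ onto $\B$
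such that
\[
B_{\ba,\lambda,\bc}\equiv b_{\ba,\lambda,\bc}\pmod{q^{-1}\cL}.
\]
\item[(iii)] The element $b_{\ba,\lambda,\bc}$ is the only bar-invariant element of
$B_{\ba,\lambda,\bc}+q^{-1}\cL$.
\end{enumerate}
\end{thm}

The proof takes three lemmas. For $i\in I$ we have $E_i\Up\subset J_>$, which is
orthogonal to $\HH$. Hence $\HH\subset\Up[i]$ and $T_i(\HH)\subset\Up$.

\begin{lem}\label{reflect}
For $h\in\HH$, $i\in I$ and $m\ge0$, we have
\[
T_i(h)\,E_i^{(m)}\equiv E_i^{(m)}h\pmod{J_<+\Up E_i^{m+1}}.
\]
\end{lem}

\begin{proof}
We may assume that $h$ is homogeneous. Choose $d$ greater than the height of
$|h|+m\alpha_i$. Let $L=\Up v$ be the integrable lowest weight module with
$K_iv=q^{-m}v$ and $K_jv=q^{-d}v$ for $j\ne i$, in which the annihilator of $v$ in $\Up$
is $\Up E_i^{m+1}+\sum_{j\ne i}\Up E_j^{d+1}$ \cite[3.5.6, 3.5.7]{L2}. By the choice of
$d$, it suffices to show that $T_i(h)E_i^{(m)}v\equiv E_i^{(m)}hv$ modulo $L'=J_<v$.

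The subspace $L'$ is stable under $\Up$ and $\U^0$. It is also stable under $F_i$, because
$[F_i,\Up]\subset\Up\U^0$ and $F_i\Up_\nu v\subset\Up_{\nu-\alpha_i}v$. So $L/L'$ is an
integrable module for the copy of $U_q(\mathfrak{sl}_2)$ at $i$. Lusztig's operator $T_i$
acts naturally on such modules, and on $L$ it satisfies $T_i(uv)=T_i(u)T_i(v)$
\cite[37.1.2]{L2}. If $F_iv'=0$ and $K_iv'=q^{-m}v'$, then $T_i(v')=\epsilon E_i^{(m)}v'$
for a nonzero scalar $\epsilon$ depending only on $m$ \cite[5.2.2]{L2}. This applies to
$v\in L$. It also applies to the image of $hv$ in $L/L'$, since $f(|h|-\alpha_i)<0$.
Therefore
\[
\epsilon\,T_i(h)E_i^{(m)}v=T_i(h)T_i(v)=T_i(hv)\equiv\epsilon\,E_i^{(m)}hv\pmod{L'}.
\qedhere
\]
\end{proof}

\begin{lem}\label{crystal}
Every $S_\lambda$ lies in $\cC$.
\end{lem}

\begin{proof}
We use induction on the total size of $\lambda$, starting from $S_\emptyset=1$. Choose $i$
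with $m=\lambda_1^{(i)}>0$, and let $\mu$ be obtained by deleting the first row of
$\lambda^{(i)}$. By induction and Proposition~\ref{peel}(iii),
$x_{i,1}^{(m)}S_\mu\in\cC$. By \eqref{Tx}, its image under $T_i$ is
$y_{i,1}^{(m)}T_i(S_\mu)$, which lies in $\Up$. By Proposition~\ref{rankone}(iv), this image
lies in $\cC\cap{}^\sigma\Up[i]$. By Proposition~\ref{rankone}(iii),
\[
Y=y_{i,1}^{(m)}\,T_i(S_\mu)\,E_i^{(m)}\in\cC .
\]

Since $J_<+\Up E_i^{m+1}$ is a left ideal, Lemma~\ref{reflect},
Proposition~\ref{proj} and Lemma~\ref{pi} give
\[
\pi(Y)\equiv\pi\bigl(y_{i,1}^{(m)}E_i^{(m)}S_\mu\bigr)=P_{i,m}S_\mu\equiv S_\lambda
\pmod{\cI_{m+1}} .
\]
The last congruence is the expansion of the $i$-th determinant in $S_\lambda$ along its
first row, which is $(P_{i,m},P_{i,m+1},\dots)$. As $S_\lambda$ is Hall-orthogonal to
$\cI_{m+1}$, we get $(Y,S_\lambda^*)=1$ from \eqref{dual}.

Now $Y$ and all the $S_\nu$ lie in $\cL$, so \eqref{star} gives
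$(Y,S_\lambda)\in1+q^{-1}\bA$. Both $(Y,Y)$ and $(S_\lambda,S_\lambda)$ also lie in
$1+q^{-1}\bA$. Hence $(Y-S_\lambda,Y-S_\lambda)\in q^{-1}\bA$. By \eqref{norm},
$Y-S_\lambda\in q^{-1}\cL$, and so $S_\lambda\in\cC$.
\end{proof}

\begin{rem}
For $\mathfrak g=\mathfrak{sl}_2$ and $\lambda=(1,1)$, we have
$Y=E_0E_1E_0E_1-q^{-2}E_0^2E_1^2$ and $\pi(Y)=S_{(1,1)}-(2q^{-2}+q^{-4})S_{(2)}$.
\end{rem}

\begin{lem}\label{exact}
The basis $\B_0$ is the set of all $S_\lambda$.
\end{lem}

\begin{proof}
By Lemma~\ref{crystal}, $S_\lambda\in b+q^{-1}\cL$ for some $b\in\B$. Here $\pi(b)\ne0$,
since $(b,S_\lambda)\ne0$. Applying $\pi$, we get
\begin{equation}\label{coord}
S_\lambda\in\pi(b)+q^{-1}\Z[q^{-1}]\,\B_0,\qquad\pi(b)\in\B_0 .
\end{equation}
For $S_\lambda=P_{i,k}$, this and Corollary~\ref{int} force $P_{i,k}=\pi(b_{i,k})$ for some
$b_{i,k}\in\B$.

For general $\lambda$, it follows from Lemma~\ref{pi}(ii) that $S_\lambda=\pi(u)$, where $u$
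is a $\Z$-linear combination of products of the $b_{i,k}$. Since $u$ is bar-invariant, so
are its coordinates with respect to $\B$. By Corollary~\ref{B0}, the coordinates of
$S_\lambda$ with respect to $\B_0$ are among them. A bar-invariant element of $\Z[q^{-1}]$
is constant, so \eqref{coord} gives $S_\lambda=\pi(b)$. Thus $\{S_\lambda\}\subset\B_0$. Both
sets are bases of $\HH$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{exact} and Corollary~\ref{B0}, the $S_\lambda$ form an $\cA$-basis of
$\HH\cap\UA$. So do the monomials in the $P_{i,k}$, which have the same span over $\Z$. Part
(i) now follows from Propositions~\ref{beck}(i) and~\ref{peel}(ii).

The $B_{\ba,\lambda,\bc}$ are almost orthonormal by Propositions~\ref{peel}(i)
and~\ref{form}. By Lemma~\ref{crystal} and Proposition~\ref{peel}(iii), each of them is
congruent modulo $q^{-1}\cL$ to an element $b_{\ba,\lambda,\bc}$ of $\B$. Almost
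orthonormality shows that these elements are distinct. As the weight spaces are
finite-dimensional, they exhaust $\B$. In each weight, the transition matrix has entries in
$\Z[q^{-1}]$ and is the identity modulo $q^{-1}$. Its determinant is a unit of $\cA$ by (i),
and so equals $1$. The matrix is therefore invertible over $\Z[q^{-1}]$, which proves (ii).

Part (iii) holds because the only bar-invariant element of $q^{-1}\cL$ is $0$.
\end{proof}

\end{document}
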